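# Focusing of Bose-Einstein condensates far below the feature size of a zone plate: optimal efficiencies and a magnetized lens for atom lithography

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how efficiently a perforated plate with feature size $w$ can focus a coherent atomic beam into a spot of width $w/N$. Within the standard thin-plate theory, the best efficiency of a purely absorbing plate scales as $N^{-2}$. When the van der Waals attraction of the walls is included, it scales as $N^{-1}$. Both upper bounds hold for arbitrary hole patterns, and both are attained by concentric rings. We then show that magnetizing the plate removes the loss altogether. We construct holes in which the Zeeman phase is exactly linear, with a prescribed slope and offset in each hole. The resulting single-layer lens has efficiency arbitrarily close to one, however large $N$ is. As an application, we specify a field-free plate with no ring narrower than 50 nm that focuses $^{87}$Rb atoms to below 5 nm, and estimate the tolerances needed to use either type of plate for lithography.

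## I. Introduction

Fresnel zone plates (ZPs) focus neutral atoms without lasers or atomically clean mirrors [1,2]. Judd *et al.* [3] showed numerically that they can also focus Bose-Einstein condensates (BECs). They proposed using the deposited atoms to write erasable components in a two-dimensional electron gas (2DEG). Their focal width equals that of the narrowest ring, 50 nm for the plate they considered, and the efficiency of such a plate is ideally $1/\pi^2$.

Several ways to improve on this are known. Higher diffraction orders give smaller spots [4,5], but the efficiency of an absorbing plate falls as the inverse square of the order. Atom sieves [6] and binary holograms [7,8] replace the rings by more general patterns. The van der Waals (vdW) attraction of the walls makes each slit a diverging lens and redistributes atoms among the orders [9,10]. Electrodes can add Stark phases [11], and simulations of a biased ZP reach a first-order efficiency of 20% [12]. Without any plate, optical focusing of a self-attracting atom laser is predicted to give 8 nm lines [13]. To our knowledge, none of this work establishes how much efficiency must be lost when the focus is much finer than the plate.

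Here, we answer that question in the thin-plate model. For a spot $N$ times smaller than the feature size, the optimal efficiency is as follows.

| Phase imprinted in the holes | Optimal efficiency |
|---|---|
| None | of order $N^{-2}$ |
| vdW | of order $N^{-1}$ |
| Zeeman, from uniform magnetization | arbitrarily close to 1 |

The first line extends a familiar property of rings to all patterns. The second limits every field-free ZP, sieve or hologram of uniform thickness. The third is our main result. It provides an atomic counterpart of the optical kinoform [14] that needs no electrodes or thickness profile.

Section II sets out the model, Section III treats field-free plates, and Section IV constructs the magnetized lens. Section V gives parameters for lithography and estimates effects that lie outside the model. Section VI summarizes. All results are analytical.

## II. Focusing by a perforated plate

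Consider a uniform beam of atoms with mass $m$, speed $v$ and wavenumber $k=mv/\hbar$, travelling along $x$. It meets a plate of thickness $L$, whose holes occupy a region $\Omega$ of the disc $r\le R$, where $\mathbf r=(y,z)$. Atoms that strike the solid are lost. In the thin-plate (eikonal) model [9,10], the others acquire the phase $\phi=-(\hbar v)^{-1}\int V\,dx$, where $V$ is their potential energy. Inter-atomic interactions are considered in Section V.

At position $\boldsymbol\rho$ in a plane a distance $f\gg R$ behind the plate, the wave function relative to the incident one is

$$
\psi(\boldsymbol\rho)=\frac{k}{2\pi i f}\int_\Omega e^{i[\phi(\mathbf r)+S(\mathbf r-\boldsymbol\rho)]}\,d^2r,\qquad S(\mathbf r)=k\sqrt{f^2+r^2}. \tag{1}
$$

We keep the full path length in $S$. Let $Q=kR/f$. A perfect lens gives an Airy spot with full width at half maximum (FWHM) $3.23/Q\approx\pi/Q$. We define

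$$
N=\frac{Qw}{\pi},\qquad \eta=\left|\frac1{\pi R^2}\int_\Omega e^{i(\phi+S)}\,d^2r\right|^2 . \tag{2}
$$

The efficiency $\eta$ is the focal density divided by that of the perfect lens, so $|\psi(0)|^2=\eta\,(QR/2)^2$. An ordinary ZP has $N=1$ and $\eta=1/\pi^2$.

To define $w$ for a general pattern, let $d(\mathbf r)$ be the distance from $\mathbf r$ to the solid. We say that the plate has *feature size* $w$ if the following hold for all $0<t\le w$.

- **(A)** A disc of radius $t$ centred on the edge of a hole contains a solid area of at least $t^2/C_0$.
- **(B)** In any disc of radius $r_1\ge w$, the open points with $d\le t$ have area at most $C_0r_1^2t/w$.

Here $C_0$ is a fixed, sufficiently large number. Condition (A) excludes thin slivers of solid, and (B) limits the edge length per unit area to order $1/w$. ZPs and sieves whose walls are at least $w$ wide satisfy both. Below, $C$ denotes constants that depend at most on $C_0$.

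Whatever the plate, the de Broglie wavelength also limits the focus. Once evanescent waves have decayed, the density contains only transverse wavenumbers below $2k$. By Bernstein's inequality, its second derivative is at most $4k^2$ times its maximum, so the main peak has FWHM at least $1/k$. For $^{87}$Rb at the speed of 2.4 mm s$^{-1}$ quoted in Ref. [3], $1/k=0.3\ \mu$m. The 50 nm focus proposed there therefore needs faster atoms. Our examples have $k>20Q$.

## III. Optimal focusing by field-free plates

In this section, the only phase is that due to the walls. We use the non-retarded pairwise form of the vdW potential [8], normalized to $-C_3/\xi^3$ at distance $\xi$ from a half-space. Each volume element at distance $D$ then contributes $-6C_3/\pi D^6$. Integrating along $x$ gives $\phi=I_0$, where

$$
I_j(\mathbf r)=\frac{9\ell^3}{4}\int_{\rm solid}\frac{d^2r'}{|\mathbf r-\mathbf r'|^{5+j}},\qquad \ell^3=\frac{C_3L}{\hbar v}. \tag{3}
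$$

Beside a single straight wall, $\phi=\ell^3/\xi^3$.

### A. Upper bounds for arbitrary patterns

Suppose that $Qw\ge1$ and $Qw^2\le R\le f$. The condition $Qw^2\le R$ means that $w$ is smaller than the central Fresnel zone. We show that every plate of feature size $w$ obeys

$$
\eta\le C/N^2\quad(\ell=0),\qquad\qquad \eta\le C/N\quad(\text{any }\ell). \tag{4}
$$

The second bound is independent of the thickness, the material and the atomic speed. Throughout the derivation we write $q=Qr/R$. Then $q/\sqrt2\le|\nabla S|\le q$, and the eigenvalues of the Hessian of $S$ lie between $Q/3R$ and $Q/R$.

**Absorbing plates.** In Eq. (2), replace the indicator function $1_\Omega$ by $\chi=\min(1,Qd)$ and omit the disc $r<w$. By (B) and $w^2\le R/Q$, this changes the integral by at most $CR^2/Qw$.

Now write $e^{iS}=-i\mathbf X\cdot\nabla e^{iS}$ with $\mathbf X=\nabla S/|\nabla S|^2$, and integrate by parts. We have $|\mathbf X|\le\sqrt2R/Qr$ and $\nabla\cdot\mathbf X=1/S\le1/QR$. The boundary term at $r=w$ and the divergence term are therefore each at most $CR/Q$. The term containing $\nabla\chi$ is at most $\sqrt2R\int d^2r/r$, taken over $r>w$, $0<d<1/Q$. Applying (B) to annuli whose radii successively double bounds it by $CR^2/Qw$. This proves the first inequality.

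**Attractive walls.** The key fact is that a wall cannot deflect the wave without also defocusing it. Differentiating Eq. (3) gives

$$
|\nabla\phi|\le5I_1,\quad \nabla^2\phi=25I_2,\quad |\partial^2\phi|\le CI_2,\quad |\partial^3\phi|\le CI_2/d. \tag{5}
$$

Put $u=\min(d,w)$ and $H=d\,(d/u)^{2/5}$. Splitting the integral $I_1$ at distance $H$ gives $I_1\le HI_2+C\ell^3/H^4$. By (A), a solid area $u^2/C_0$ lies within distance $2d$, so $I_2\ge\ell^3u^2/Cd^7=\ell^3/CH^5$. Hence

$$
|\nabla\phi|\le CHI_2 , \tag{6}
$$

and $\ell$ has dropped out.

Divide $\Omega\setminus\{0\}$ into squares whose sides are comparable to a small fixed fraction of $\min(d,r)$ (a Whitney decomposition). Choose the fraction so that $d$, $r$ and $I_2$ vary by less than 10% over each square, and evaluate them at its centre. At the centre, one of $\partial_y^2\phi$ and $\partial_z^2\phi$ is at least $12I_2$. By Eq. (5), it exceeds $I_2$ throughout the square if the fraction is small enough. Along that direction, the total phase $\Phi=\phi+S$ satisfies $\Phi''\ge I_2+q/3r$.

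We use van der Corput's lemma [15]: if $\Phi''\ge\lambda>0$ on an interval, the integral of $e^{i\Phi}$ over it has modulus at most $8\lambda^{-1/2}$. Squares with $r<w$ have total area at most $Cw^2$ and can be discarded. For each of the others, we bound the modulus of the mean of $e^{i\Phi}$. There are three cases.

1. If $r\le d$, the side is of order $r$. The lemma gives the bound $C(qr)^{-1/2}$.
2. If $d<r$ and $I_2\ge c_1q/H$, where $c_1$ is a small constant, the lemma gives $C(H/q)^{1/2}/d$.
3. If $d<r$ and $I_2<c_1q/H$, Eq. (6) gives $|\nabla\phi|\le q/4$, so $|\nabla\Phi|\ge q/4$ on the square. Also $|\partial^2\Phi|\le Cq/d$. Integration by parts gives the bound $C/qd$. Since the mean is at most 1, it is also at most $C(qd)^{-1/2}$.

Because $H^{1/2}/d\le u^{-1/2}$, the mean is at most $C(qu)^{-1/2}$ in every case. By (B), the integral of $u^{-1/2}$ over the open part of a disc of radius $r_1\ge w$ is at most $Cr_1^2w^{-1/2}$. Summing over doubling annuli gives $|\int_\Omega e^{i\Phi}d^2r|\le CR^2(Qw)^{-1/2}$, which is the second inequality in Eq. (4).

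### B. Ring plates that attain the bounds

Consider first a straight grating whose bars and gaps both have width $w'$. Let $\xi$ be the distance from one wall of a gap, and set $\theta=\pi\xi/w'$. Summing over the bars, and differentiating $\sum_j(-1)^j/(t+j)=\pi/\sin\pi t$ twice, we obtain

$$
\phi=\sum_{j=-\infty}^{\infty}\frac{(-1)^j\ell^3}{(\xi+jw')^3}=\kappa P(\theta),\qquad P=\csc^3\theta-\tfrac12\csc\theta,\qquad \kappa=\left(\frac{\pi\ell}{w'}\right)^3 . \tag{7}
$$

The amplitude of order $n$ is $A_n=(2\pi)^{-1}\int_0^\pi e^{i(\kappa P+n\theta)}d\theta$. As noted in Ref. [10], each order comes from a definite position in the gap. Since $P$ is convex, there is one stationary point, where $P'(\theta)=-n/\kappa$. There are no endpoint terms because $P'$ diverges at the walls. With $c=\cot\theta$, the stationary-phase formula gives

$$
\frac n\kappa=\frac{c\,(6c^2+5)\sqrt{1+c^2}}{2},\qquad |A_n|^2=\frac{E}{n},\qquad E=\frac{c\,(6c^2+5)}{2\pi(24c^4+28c^2+5)}, \tag{8}
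$$

with relative error $O(1/n)$ at fixed $\theta$. The derivative $dE/dc$ has the sign of $25-50c^2-192c^4-144c^6$, so $E$ has a single maximum, near $\theta=64^\circ$. Evaluating $E$ there and at the endpoints shows that

$$
0.036<E<0.0384\qquad\text{for }55^\circ\le\theta\le70^\circ . \tag{9}
$$

This range includes all $n/\kappa$ between $1.13$ and $3.39$.

To make a lens, take an integer $N\ge10$, block the disc $r<R/2$, and choose the transit time $L/v$ so that

$$
(\pi\ell/w)^3=3N/7 . \tag{10}
$$

Let $\nu(r)=wS'(r)/\pi\simeq Nr/R$. As in a compound ZP [4], use the local order $n=\lceil\nu\rceil$, with local width $w'=wn/\nu\ge w$. In each band of constant $n$, define

$$
\Theta(r)=\frac{S(r)+\arg A_n(r)}{n}, \tag{11}
$$

using a continuous branch of the argument. Open the plate where $0<\Theta<\pi$ modulo $2\pi$. At the boundaries between bands, close any gap that would leave a feature narrower than $w$.

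As $R/w\to\infty$ at fixed $N$, the pattern near each point tends to a straight grating of width $\pi n/S'=w'$. Its transmission is $\sum_jA_je^{-ij\Theta}$. After multiplication by $e^{iS}$, the term $j=n$ becomes $|A_n|$, while all others oscillate and average to zero. Equation (1) then gives

$$
\psi(\rho)\propto\int_{R/2}^R|A_n(r)|\,J_0(Q\rho r/R)\,r\,dr,\qquad \sqrt\eta=\frac2{R^2}\int_{R/2}^R|A_n|\,r\,dr . \tag{12}
$$

Across the plate, $n/\kappa=(7n/3N)(n/\nu)^3$ lies between $7/6$ and $3.21$, so Eq. (9) applies. Since $n\le N$, we find $\eta\ge0.020/N$ to leading order.

For $\ell=0$, the same construction with the smallest odd $n\ge\nu$ has $|A_n|=1/\pi n$, and so $\eta$ is of order $N^{-2}$. Both exponents in Eq. (4) are therefore sharp.

## IV. Focusing by a magnetized plate

The vdW phase loses efficiency because its Laplacian is positive and large. In this section, we use a phase whose Laplacian vanishes, so that each hole can act as a perfect prism.

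### A. Zeeman phase and efficiency of the lens

Let the plate have uniform magnetization $M$ along $y$, and apply a strong uniform field $B_0$ in the same direction. To first order in the stray field $\mathbf H$, an atom has energy $V=\mu(B_0+\mu_0H_y)$, where we take $\mu>0$.

An unperforated sheet produces no field. The stray field is thus that of the holes filled with magnetization $-M$, namely $H_y=-(M/4\pi)\,\partial_y^2\int_{\rm holes}d^3R'/|\mathbf R-\mathbf R'|$. Integration along $x$ turns the kernel into $-2\ln|\mathbf r-\mathbf r'|$ plus a constant. For any thickness, and with fringe fields included, we obtain

$$
\phi=\frac\Lambda4\,\partial_y^2U,\qquad U(\mathbf r)=-\frac2\pi\int_\Omega\ln|\mathbf r-\mathbf r'|\,d^2r',\qquad \Lambda=\frac{\mu\mu_0ML}{\hbar v}. \tag{13}
$$

We restore the vdW phase in Section IV C.

Our main result is the following. Choose any open fraction $\tfrac12\le F<1$, any $w$ and any $N\ge1$. Set $p=4w/(1-F)$, and suppose that

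$$
\Lambda'\equiv\tfrac12\Lambda(1-F)\ge\max\left(\tfrac43Qp,\ 50\pi\right),\qquad R\ge\max\left(4p,\ \tfrac14Qp^2\right). \tag{14}
$$

*Then there is a connected plate of feature size $w$, with holes attached to the sites of a triangular lattice of spacing $p$ and separated by walls at least $w$ wide, for which*

$$
\eta\ge F^2\left(1-\frac{2p}R\right)^4\cos^2\frac{Qp^2}{8R}. \tag{15}
$$

For a large aperture the right-hand side tends to $F^2$, independently of $N$, and $F$ can be as close to one as we wish.

### B. Shape of the holes

The difficulty is that the phase in each hole depends on the shapes of all the others. We avoid it by constructing $U$ first and reading off $\Omega$ afterwards. This obstacle-problem method was used by Liu, James and Leo to construct inclusions with *uniform* interior fields [16]. Related constructions occur for polynomial inclusions [17] and planar Coulomb gases [18]. What we need in addition is an independently prescribed field gradient in every hole of a finite array, with explicit control of the wall widths and the open area.

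**The obstacle.** In this subsection, lengths are in units of $p$ and $\zeta=y+iz$. For each lattice site $\zeta_j$, write $s=\zeta-\zeta_j$ and define, on the disc $|s|\le1$,

$$
G_j=-F|\zeta|^2+(1-F)\left(h_j-|s|^2\right),\qquad h_j=\mathrm{Re}\,(a_js^2+b_js^3). \tag{16}
$$

The real numbers $a_j$ and complex numbers $b_j$ are arbitrary, subject to $|a_j|\le1/50$ and $|b_j|\le1/4$. Let $G(\zeta)$ be the largest of the $G_j$ defined at $\zeta$.

The bracket $h_j-|s|^2$ is at most $-|s|^2(0.98-|s|/4)$. It is therefore never positive, and is below $-0.394$ for $0.7\le|s|\le1$. For the nearest site, $|s|\le1/\sqrt3$ and the bracket exceeds $-0.39$. Consequently,

$$
-\gamma\le G+F|\zeta|^2\le0,\qquad\gamma=0.39\,(1-F), \tag{17}
$$

and $G=G_j$ is possible only where $|s|<0.7$. In that disc, $|\nabla h_j|\le0.4$ and the Hessian of $h_j$ has norm at most $1.09$. Thus $G$ is locally the maximum of finitely many smooth functions whose second directional derivatives are at least $-2.55$. It is continuous, and for every displacement $e$,

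$$
G(\zeta+e)+G(\zeta-e)+2.55|e|^2\ge2G(\zeta). \tag{18}
$$

**The potential.** Let $R_0=R-2$, and define

$$
U_0=\begin{cases}-F|\zeta|^2,&|\zeta|\le R_0,\\ -FR_0^2\,[1+2\ln(|\zeta|/R_0)],&|\zeta|>R_0.\end{cases} \tag{19}
$$

Consider all superharmonic functions $\tilde U\ge G$ for which $\tilde U-U_0$ is bounded below. This family contains $U_0$. Every member satisfies $\tilde U\ge U_0-\gamma$. This follows from Eq. (17) inside the circle $|\zeta|=R_0$, and from the minimum principle outside it, where $U_0$ is harmonic.

The lower semicontinuous regularization of the infimum of such a family is superharmonic [19]. Since $G$ and $U_0$ are continuous, it belongs to the family. The family therefore has a least member $U$, and

$$
U_0-\gamma\le U\le U_0 . \tag{20}
$$

By Eq. (18), $\tfrac12[U(\zeta+e)+U(\zeta-e)+2.55|e|^2]$ is also a member, so it is at least $U$. All second directional derivatives of $U$ are thus at least $-2.55$, in the sense of distributions. Since $\nabla^2U\le0$, they are also at most $2.55$. In particular, $\nabla U$ is Lipschitz continuous.

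**The holes.** Define $\Omega=\{U=G\}$. It is the union of the sets $\Omega_j=\{U=G_j\}$, each lying within $0.7$ of its site. We call $\Omega_j$ the $j$th hole.

Outside $\Omega$, $U$ is harmonic, since otherwise harmonic replacement on a small disc would give a smaller member of the family. On $\Omega_j$, the non-negative function $U-G_j$ vanishes. Hence $\nabla U=\nabla G_j$ there, and the second derivatives agree almost everywhere. As $\nabla^2G_j=-4$, we conclude that

$$
\nabla^2U=-4\cdot1_\Omega . \tag{21}
$$

For $|\zeta|>R_0$ we have $U_0+F|\zeta|^2\ge F(|\zeta|-R_0)^2$. Equations (17) and (20) then confine $\Omega$ to $|\zeta|\le R_0+\sqrt{\gamma/F}<R_0+0.63$. All holes, and their sites, thus lie within radius $R$.

The difference between $U$ and the integral in Eq. (13) is harmonic and grows at most logarithmically, so it is constant. The function we have constructed is therefore the true potential of its own holes. Matching the logarithms at infinity gives the open area exactly:

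$$
|\Omega|=F\pi R_0^2 . \tag{22}
$$

**The walls.** The vector field $\nabla(U+|\zeta|^2)$ has Lipschitz constant $4.55$, and on $\Omega_j$ it equals $(1-F)(2\zeta_j+\nabla h_j)$. Distinct sites are at least a unit distance apart. The distance between different holes is therefore at least

$$
\frac{(1-F)(2-0.8)}{4.55}>\frac{1-F}{4}=w . \tag{23}
$$

No hole encloses an island of solid. Indeed, $W=U-G_j$ is non-negative and subharmonic for $|s|<1$, so it vanishes in any region enclosed by $\Omega_j$. A finite union of disjoint compact sets, none of which separates the plane, does not separate it. The solid is therefore connected.

Finally, in the disc of radius $w$ about any edge point of $\Omega_j$, we have $W\ge0$ and $\nabla^2W=4\cdot1_{\{W>0\}}$. Two classical estimates for this equation [20] hold with universal constants for $t\le w/2$. The set $\{W>0\}$ fills a fixed fraction of the concentric disc of radius $t$. Also, the points of the concentric disc of radius $w/2$ that lie within $t$ of the edge have area at most a constant times $tw$.

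The first estimate gives (A). Covering the edges by $O(r_1^2/w^2)$ such discs gives (B), and shows that the edges have zero area. These plates thus belong to the class of Section III: if demagnetized, they would obey Eq. (4).

### C. The focus

We now restore units, with $s=(\zeta-\zeta_j)/p$. Equations (13) and (16) give, inside the $j$th hole,

$$
\phi=-\tfrac12\Lambda+\Lambda'\,[a_j+3\,\mathrm{Re}(b_js)]. \tag{24}
$$

This phase is exactly linear, and includes the fields of all the other holes. For sites within radius $R$, choose

$$
b_j=-\frac{p}{3\Lambda'}(\partial_y-i\partial_z)S(\zeta_j),\qquad \Lambda'a_j\equiv-S(\zeta_j)\pmod{2\pi}, \tag{25}
$$

with $|\Lambda'a_j|\le\pi$. Set the remaining coefficients to zero. Since $|\nabla S|\le Q$, Eq. (14) ensures that $|b_j|\le1/4$ and $|a_j|\le1/50$.

The Zeeman phase now cancels the constant and linear terms of $S$ about every site. The Taylor remainder lies between $0$ and $(Q/2R)(0.7p)^2\le Qp^2/4R$. Modulo $2\pi$, the total phase throughout $\Omega$ is therefore within $Qp^2/8R$ of a single value. Together with Eq. (22), this proves Eq. (15).

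The spot also has the ideal shape. By Eq. (21), for any smooth $\chi$ of compact support,

$$
\int\left(1_\Omega-F\,1_{r<R_0}\right)\chi\,d^2r=-\frac14\int(U-U_0)\,\nabla^2\chi\,d^2r , \tag{26}
$$

where $|U-U_0|\le\gamma p^2$ for the potential constructed above. Take $\chi=e^{-iQ\mathbf r\cdot\boldsymbol\rho/R}$, cut off smoothly between $R$ and $2R$. For bounded $Q\rho$, the right-hand side is $O(p^2)$. Up to a constant phase, Eq. (1) becomes

$$
\psi(\rho)=\frac{QR}{2}\left[F\,\frac{2J_1(Q\rho)}{Q\rho}+O\!\left(\frac{Qp^2}{R}+\frac{R^2}{f^2}\right)\right]. \tag{27}
$$

This is an Airy spot with FWHM $1.03\,w/N$.

The result survives the vdW attraction. Equation (3) gives $I_0\le(3\pi/2)(\ell/d)^3$. By (B), adding this phase changes $\sqrt\eta$ by at most $C\ell/w$ when $\ell\le w$. Moreover, $\ell^3=\Lambda C_3/\mu\mu_0M$, and Eq. (14) only requires $\Lambda$ to grow in proportion to $N$. For a fixed material, open fraction and focal width, $\ell/w$ therefore falls as $N^{-2/3}$.

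## V. Lithography with condensed atoms

We now insert parameters for $^{87}$Rb, with the representative value $C_3=1.0\times10^{-48}$ J m$^3$. The corrections to the model and the tolerances given here are estimates, not bounds.

### A. A 5 nm focus from 50 nm rings

Take the ring plate of Section III B with $w=50$ nm, $N=10$ and $R=90\ \mu$m. Equation (10) requires $L/v=1.8$ ns. A 20 nm membrane then needs $v=11$ m s$^{-1}$, a speed reached in ultracold atomic fountains [21]. This gives $k=15$ nm$^{-1}$ and $f=2.2$ mm.

The orders used are $n=6,\dots,10$. The first correction to the stationary-phase amplitude is a phase of about $0.02$ rad at the rim. Equations (8), (9) and (12) give

$$
\eta\simeq E\left(\sum_{n=6}^{10}\frac{2n-1}{100\sqrt n}\right)^2\simeq2.6\times10^{-3},\qquad |\psi(0)|^2\simeq2\times10^6 . \tag{28}
$$

With the weights in Eq. (12), the mean of $(r/R)^2$ exceeds $0.58$. Using $J_0(t)\le1-t^2/4+t^4/64$ and $(r/R)^4\le(r/R)^2$, we find $\psi(2.5\ {\rm nm})/\psi(0)<0.70$. The FWHM is thus below 5 nm. This is ten times smaller than the focus proposed in Ref. [3] for the same ring width, and is below the 8 nm line width of Ref. [13].

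The thin-plate model is appropriate for these parameters. The focused atoms pass about $w/3=17$ nm from a wall and drift sideways by only $QL/2k=0.4$ nm. The neglected phase is of order $Q^2L/4k\approx0.1$ rad. It grows with $N$, so the model eventually fails for a given $w$. Retardation and non-additivity alter the wall potential, and a practical design should use the measured potential in Eq. (11).

The rings must be placed to about 1 nm. The path phase varies by $3QR/8\approx2\times10^4$ across the open annulus, so the velocity spread must be below about 0.5 mm s$^{-1}$. The beam must also be coherent across the plate. These last two requirements are the reason for using a BEC.

Inter-atomic interactions can be controlled without knowing the shape of the focus. Let $n_1$ be the number of atoms per unit length of beam. For free paraxial propagation, the sharp Strichartz inequality [22] gives

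$$
\frac1{n_1}\int dt\int|\Psi|^4\,d^2r\le\frac{m\,n_1}{2\hbar}, \tag{29}
$$

where $|\Psi|^2$ is the atom density. The left-hand side is the time-integrated density seen by an average atom. To first order in the interaction, its mean-field phase is therefore at most $2\pi a_sn_1$, where $a_s$ is the scattering length, however tight the focus.

For a flux of $3\times10^5$ atoms s$^{-1}$, this phase is about $10^{-3}$. With a collision rate coefficient of order $10^{-15}$ m$^3$ s$^{-1}$, the collision probability is at most a few per cent.

At this flux, the peak surface density reaches $10^{18}$ m$^{-2}$ in about 40 ms. This is the density that Ref. [3] found sufficient to deplete a 2DEG under broader patches. A buried 2DEG responds on the scale of its depth, so the finer focus is of most use for surface 2DEGs, such as those in graphene or InAs. Only about 1% of the transmitted atoms reach the focus, and dense patterns would need an order-sorting aperture.

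### B. Prospects for magnetized plates

Take $F=\tfrac12$, $p=4\ \mu$m, $R=1$ mm and $Q=0.16$ nm$^{-1}$. The walls are at least 500 nm wide and the focus is about 20 nm across, so $N\approx25$. Equation (15) gives $\eta>0.21$. For comparison, an absorbing ring plate with bars and gaps at least this wide has local amplitude at most $1/qw$. Its efficiency is at most $(2/Qw)^2\approx6\times10^{-4}$.

Equation (14) is satisfied by $\Lambda=3500$. For $\mu=\mu_B$, $L=20\ \mu$m and $v=13$ m s$^{-1}$, this needs $\mu_0M=26$ mT. The vdW length is $\ell=0.24\ \mu$m. It makes a rim of roughly that width ineffective in holes of mean radius $1.5\ \mu$m, which lowers $\eta$ to about $0.1$.

Inside a hole the force is nearly uniform. It displaces an atom by 90 nm and adds a phase that can be absorbed in $a_j$. The fringe fields extend a distance $x_0\approx\sqrt3p/4\pi$ from each face. Bending of the trajectories there adds a phase of order $Q\Lambda x_0/2kL\approx0.4$ rad. The second-order term in $|\mathbf B|$ adds about $\Lambda\mu_0Mx_0/8LB_0\approx0.2$ rad at $B_0=2$ T. We therefore expect a gain of about two orders of magnitude over the absorbing plate.

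Coarse features do not imply loose tolerances. In this example, the hole shapes, averaged over the thickness, must be accurate to better than 1 nm. The magnetization must be uniform to about $1/\Lambda$, and the path-averaged bias field to about 1 nT. The magnetized lens shows that feature size sets no limit on efficiency within the model, but the ring plate is much closer to present technology.

## VI. Summary

The focal width of an atomic zone plate need not be tied to its narrowest feature. In the thin-plate model, reducing the focus by a factor $N$ costs a factor of order $N^2$ in efficiency for an absorbing plate. It costs only a factor of order $N$ when the vdW phase is used well, and no field-free pattern of uniform thickness has a better scaling. A uniformly magnetized plate avoids this cost: suitably shaped holes act as exact, mutually phased prisms, and the efficiency can approach one for every $N$. For lithography, a field-free plate with 50 nm rings is predicted to focus a dilute condensate beam to below 5 nm.
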